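# Drift of the finite-time rotation number: a sharp cube-root bound on chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite-time rotation numbers were proposed, on numerical evidence, as a cheap substitute for finite-time Lyapunov exponents. We prove an inequality between the two for area-preserving twist maps. Suppose that the finite-time rotation number rises through an interval of length $\Delta\le1$ along one orbit segment and falls through it along another, each within $T\ge64/\Delta^2$ iterations. Then the topological entropy and the maximum of every finite-time Lyapunov exponent field are at least $\frac1{50}(\Delta/T)^{1/3}$. The constant is the same for all twist maps. We also show that a band in which the level curves of the indicator do not fold up to time $N$ confines orbits for a time of order $\Delta N^3$. Smooth examples attain both bounds up to constant factors.

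---

A fast indicator of chaos is most useful when its value on a finite orbit segment implies something definite about the dynamics. Szezech, Schelin, Caldas, Lopes, Morrison and Viana [1] introduced the *finite-time rotation number* (FTRN) as such an indicator. In three examples they found that it displays the same structures as the finite-time Lyapunov exponent (FTLE), without any derivative of the map. The change of a frequency between two time windows is likewise the measure of chaos in Laskar's analysis [2].

Later theory has concentrated on regular orbits. Weighted averages make the FTRN converge faster than any power on smooth Diophantine tori [3], and their optimal rates have been studied [4]. Slow convergence is then read as a sign of chaos [5,6], although Ruth and Bindel stress that their convergence theorems cover only the regular case [6].

On the chaotic side, Angenent [7] proved that a twist map has positive topological entropy if two orbits exchange rotation numbers; see also Boyland [8]. Passeggi and Tal [9] gave finitely checkable conditions for positive entropy that need no twist. These criteria are qualitative, and a large rotation interval is compatible with arbitrarily small entropy [10]. Explicit lower bounds are known for strongly kicked maps [11] and in terms of a variational measure of instability [12]. Slijepčević has also studied entropy together with drift speed in Arnold diffusion [13]. To our knowledge, the least entropy compatible with an observed drift has not been determined.

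Here we determine it up to a constant factor. A horseshoe assembled from two whole segments of length $T$ makes one choice in about $T$ iterations, which suggests an entropy of order $1/T$. The true order is $T^{-1/3}$, because each segment contains many short pieces that generate horseshoes of their own. A cube root also relates the Lyapunov exponent to the diffusion coefficient in the random-phase theory of field lines [14]. Our bound makes no statistical assumption.

Throughout, a *twist map* is an exact area-preserving $C^1$ diffeomorphism $M$ of the cylinder with a generating function $S$ satisfying $S(x+1,x'+1)=S(x,x')$ and $\partial_1\partial_2S\le-\mathrm{const}<0$. Orbits are written $z_n=(x_n,y_n)$, with $x_n$ lifted to $\mathbb R$. The FTRN and the FTLE are
$$\omega_n(z_0)=\frac{x_n-x_0}{n},\qquad \lambda_n(z)=\frac1n\log|DM^n(z)|.$$
The entropy $h(M)$ is the supremum of the topological entropy over compact invariant sets.

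Let $I=[a,b]$. A segment $z_0,\dots,z_\tau$ *rises through* $I$ if, for some $n\le\tau$,
$$\omega_n(z_0)\le a-\frac2n,\qquad \omega_n(z_{\tau-n})\ge b+\frac2n. \tag{1}$$
It *falls through* $I$ if (1) holds with $z_0$ and $z_{\tau-n}$ interchanged. Let $\Phi_N(I)$ be the number of reduced fractions $p/q\in I$ with $2\le q\le N$.

**Theorem 1.** *Suppose that one orbit segment of a twist map rises through $I$ and another falls through $I$, each in at most $T$ iterations.*

*(i) For every $N$, all but at most $T/N$ of the fractions counted by $\Phi_N(I)$ have the following property. There is a compact invariant set of entropy at least $(\log2)/(14N)$, on which all rotation numbers lie within $1/(7qN)$ of $p/q$.*

*(ii) If $|I|\le1$ and $T|I|^2\ge64$, then for every $n\ge1$*
$$\sup_z\lambda_n(z)\ \ge\ h(M)\ \ge\ \frac1{50}\left(\frac{|I|}{T}\right)^{1/3}. \tag{2}$$

The two segments may belong to one orbit. For the standard map one segment suffices, since the symmetry $x_n\mapsto-x_{-n}$ supplies the other. By Mather's connecting theorem [15], the hypothesis holds for some $T$ whenever $I$ lies in the interior of the rotation interval of a Birkhoff zone of instability. Thus the test detects every such zone.

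The second result turns the FTRN field into a certificate for an effective transport barrier.

**Theorem 2.** *Let $N\ge8$ and $N|I|\ge8$. Suppose that for every $n\le6N$ and every $c$ within $1/n$ of $I$, the level set $\{\omega_n=c\}$ meets each vertical line at most once. Then every segment that rises or falls through $I$ has length at least $|I|N^3/4$.*

Neither order of magnitude can be improved.

**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $|I|\le1$, $T\ge2$ and $T|I|^2\ge C\log^3T$. Then some $C^\infty$ twist map has segments that rise and fall through $I$ in at most $T$ iterations, while its entropy and all its Lyapunov exponents are at most $C(|I|/T)^{1/3}$. For this map, $\omega_n$ is strictly increasing in $y$ for all $n\le C^{-1}(T/|I|)^{1/3}$.*

We prove the three theorems in turn.

***1. Entropy from frequency drift.*** We use Angenent's method of sub- and supersolutions [7]. The new step is a count which shows that most resonances in $I$ are crossed quickly. It resembles Jarník's count of lattice points on convex curves [16].

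Orbits correspond to sequences satisfying
$$E_n(x):=\partial_2S(x_{n-1},x_n)+\partial_1S(x_n,x_{n+1})=0 .$$
The function $E_n$ decreases in $x_{n-1}$ and in $x_{n+1}$. A sequence is a *supersolution* if all $E_n\ge0$, and a *subsolution* if all $E_n\le0$.

If a subsolution lies below a supersolution, there is a solution between them [7]. Indeed, by monotonicity the infimum $X$ of all supersolutions between the two is a supersolution. If $E_n(X)>0$, then $X_n$ lies strictly above the subsolution, and lowering it slightly gives a smaller supersolution. The same argument works on a finite interval with fixed end values.

For each reduced fraction $p/q$, Aubry–Mather theory provides a periodic orbit of that rotation number whose integer translates are totally ordered [17]. Label these translates $u^j$, $j\in\mathbb Z$, so that
$$u^j_n<u^{j+1}_n,\qquad u^j_{n+k}-l=u_n^{\,j+kp-lq}\qquad(k,l\in\mathbb Z). \tag{3}$$
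In particular, $u^{j+q}=u^j+1$ and $|u^j_{n+k}-u^j_n-kp/q|<1$. These orbits serve only in the proof and need not be computed. We say that $x_n$ has *level* $j$ if $u^j_n\le x_n<u^{j+1}_n$.

Let $x_0,\dots,x_\tau$ rise through $I$, and let $p/q\in I$ with $q\ge2$. If $x_0$ has level $i$, then (1) gives
$$x_n<u^{i+1}_0+np/q-2<u^{i+1}_n-1=u_n^{\,i+1-q}.$$
So the level at time $n$ is at least two below the level at time $0$. In the same way, the level at time $\tau-n$ is at least two below the level at time $\tau$.

Let $j-1$ be the least level on the segment, attained at time $\mu$. It follows that there are times $0\le s<\mu<t\le\tau$ with
$$x_s\ge u_s^{j+1},\quad x_t\ge u_t^{j+1},\quad x_\mu<u^j_\mu,\qquad u_n^{j-1}\le x_n<u_n^{j+1}\ \ (s<n<t). \tag{4}$$
We call the piece $x_s,\dots,x_t$ the *cup* of $p/q$, and $t-s$ its duration. Reversing all inequalities, a falling segment gives a *cap*.

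**Lemma.** *Among the fractions counted by $\Phi_N(I)$, at most $T/(2N)$ have a cup of duration greater than $6N$. The same holds for caps.*

*Proof.* Take two such fractions $p/q<p'/q'$, and put $k=2(q+q')\le4N$ and $l=2(p+p')$. Then $kp-lq\le-2$ and $kp'-lq'\ge2$. Suppose that the times $n$ and $n+k$ are interior to both cups. For the first cup, (3) and (4) give
$$x_{n+k}-l<u_n^{\,j+1+kp-lq}\le u_n^{j-1}\le x_n .$$
For the second cup, with primes on its periodic orbit and its level, they give
$$x_{n+k}-l\ge (u')_n^{\,j'-1+kp'-lq'}\ge (u')_n^{\,j'+1}>x_n .$$
This is a contradiction.

A cup of duration greater than $6N$ has $s+1,\dots,s+6N$ among its interior times. The starting times of two such cups must therefore differ by at least $2N$. They all lie in $[0,T-6N)$, which gives the bound. ∎

Thus all but $T/N$ of the fractions have both a cup and a cap of duration at most $6N$. Fix one of these fractions.

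The cup lets a supersolution change level in either direction. For $\alpha,\beta\in\{j,j+1\}$ set
$$
w_n=\begin{cases}
u^\alpha_n,& n\le s,\\
\min(x_n,u^\alpha_n),& s\le n\le\mu,\\
\min(x_n,u^\beta_n),& \mu\le n\le t,\\
u^\beta_n,& n\ge t .
\end{cases}
$$
By (4) the definitions agree at $s$, $\mu$ and $t$. At each $n$, one of the solutions $x,u^\alpha,u^\beta$ equals $w$ at $n$ and is at least $w$ at $n\pm1$. Hence $w$ is a supersolution. It passes from $u^\alpha$ to $u^\beta$ and never goes below $u^{j-1}$.

Divide time into blocks $[7Ni,7N(i+1)]$. By (3), the translates of the cup to any prescribed level occur once every $q\le N$ steps. Each block therefore contains such a translate, and likewise a translate of the cap.

Let $(j_i)$ be any integer sequence with $|j_{i+1}-j_i|\le1$. Using a cup in each block where the level changes, we obtain a supersolution equal to $u^{j_i}$ at time $7Ni$. Using caps, we obtain a subsolution equal to $u^{j_i-3}$ at that time.

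If $J=\min(j_i,j_{i+1})$, then on block $i$ the supersolution lies between $u^{J-1}$ and $u^{J+1}$, and the subsolution lies between $u^{J-3}$ and $u^{J-1}$. So they are ordered, and between them there is an orbit $X$ with
$$u_n^{\,j_i-3}\le X_n\le u_n^{\,j_i}\qquad\text{at }n=7Ni. \tag{5}$$
Since $q$ levels make one turn, all these orbits satisfy
$$|X_{n+k}-X_n-kp/q|\le \frac{k}{7qN}+\mathrm{const}\qquad(k\ge0).$$
The closure of their union is therefore a compact invariant set $\Lambda$ with the rotation numbers stated in (i).

To bound its entropy, take $j_0=0$, and on each of the first $r$ pairs of blocks let the level go either twice up or twice down. This gives $2^r$ orbits. At the end of the first pair of blocks on which two choices differ, their levels differ by four. By (5), the two values of $X$ then differ by at least $g=\min_{j,n}(u^{j+1}_n-u^j_n)>0$.

All the values $X_0$ lie in an interval of length $2$, so at least $2^r/5$ of them lie in an interval of length $2/5$. For two such orbits, the lifted difference starts below $1/2$ and later reaches $g$. By uniform continuity on $\Lambda$, they cannot stay within a fixed small distance of each other on the cylinder. We have found $2^r/5$ orbits that are separated within time $14Nr$. This proves (i).

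For (ii) we count fractions. Let $F=\sum_{q\le N}\varphi(q)\ge N^2/4$. Dress [18] proved that the number of Farey fractions of order $N$ in $(0,\alpha]$ differs from $\alpha F$ by at most $F/N$. Discarding the integers, we get
$$\Phi_N(I)\ge\frac{N^2}{4}\Big(|I|-\frac2N\Big)-|I|-1>\frac{N^2|I|}{8}\qquad\text{if }N\ge8,\ N|I|\ge8. \tag{6}$$

Take $N=\lceil2(T/|I|)^{1/3}\rceil$. Under the hypotheses of (ii), both conditions in (6) hold, and $\Phi_N(I)>T/N$. Also $N\le\frac94(T/|I|)^{1/3}$. Part (i) now gives the second inequality in (2), since $(\log2)/31.5>1/50$.

The first inequality in (2) follows from the variational principle and Ruelle's inequality [19]. The entropy of an ergodic measure is at most its largest Lyapunov exponent, which is at most the average of $\lambda_n$. This proves Theorem 1. ∎

***2. Effective transport barriers.*** Suppose that a segment of length $T<|I|N^3/4$ rises through $I$; the falling case is symmetric. By (6), $T/(2N)<\Phi_N(I)$. The Lemma then provides a fraction $p/q\in I$ whose cup (4) has duration $n=t-s\le6N$.

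On $[s,t]$, lower the two end values of $x$ to those of $u^{j+1}$. This gives a supersolution. Raise the two end values of $u^{j-1}$ to those of $u^{j+1}$. This gives a subsolution below it.

Between them lies an orbit segment that agrees with $u^{j+1}$ at times $s$ and $t$ and is strictly smaller in between. So two distinct points on the vertical line $x=u_s^{j+1}$ have the same value of $\omega_n$, namely $(u_t^{j+1}-u_s^{j+1})/n$. This value is within $1/n$ of $p/q$, contrary to the hypothesis. This proves Theorem 2. ∎

A zero of $\partial_y\omega_n$ is a pair of conjugate points, and converse KAM theory excludes an invariant circle through such a point [20]. Theorem 2 works in the opposite direction: the absence of folds for a finite time already limits transport.

***3. Maps that attain the bounds.*** Let $N$ be large, with $N|I|\ge\log N$. We construct a smooth twist map that has rising and falling segments of length $O(|I|N^3)$ and satisfies everywhere
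$$DM=\begin{pmatrix}1+O(N^{-1})&\sigma\\ O(N^{-2})&1+O(N^{-1})\end{pmatrix},\qquad \tfrac14\le\sigma\le2, \tag{7}$$
with absolute implied constants.

This will prove Theorem 3, on taking $N$ to be a small multiple of $(T/|I|)^{1/3}$. Indeed, (7) expands the norm $|dx|+N|dy|$ by at most $1+O(1/N)$, so the entropy and all exponents are $O(1/N)$. Starting from $(dx,dy)=(0,1)$, the component $dy$ stays above $1/2$ for a time proportional to $N$. During that time $dx$ is positive after the first step, which means $\partial_y\omega_n>0$.

We design the rising orbit first and then build the map around it. The falling orbit will be its mirror image.

Write $\|\cdot\|$ for the distance to the nearest integer, and let
$$d(y)=\min_{1\le k\le N}\|ky\| .$$
This function is $N$-Lipschitz and at most $1/N$. It vanishes exactly at the fractions with denominator at most $N$, which we call *resonances*. Consecutive resonances are between $N^{-2}$ and $N^{-1}$ apart. Fix a small absolute constant $\varepsilon$ and put
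$$\kappa(y)=\varepsilon d(y)/N^2,\qquad m=\lfloor N/2000\rfloor,\qquad \delta_0=10^{-4}\varepsilon N^{-2}.$$

*Runs.* Between two resonances the orbit performs a *run*, in which $x_{n+1}=x_n+y_{n+1}$. Each step is a *kick*, $y_{n+1}=y_n+\kappa(y_n)$, except during *pauses*. A pause consists of $m$ steps at constant $y$, and successive pauses are separated by at least $N/4$ kicks. A run continued forever converges to the next resonance without reaching it.

Interpolate $x$ linearly in time. Within $N$ steps of a time $t$, both $d$ and $\kappa$ change by a factor $1+O(\varepsilon)$, and
$$x(s)=x(t)+(s-t)y+O(\varepsilon d), \tag{8}$$
where $y$ and $d$ are taken at time $t$.

Near a resonance $p/q$, use the coordinates $\xi=x-tp/q$ and $\eta=y-p/q$. For $|\eta|\le100\delta_0$ we have $d=q|\eta|$ and $\kappa=|\eta|/G$, where
$$G=\frac{N^2}{\varepsilon q}\ge \frac N\varepsilon,\qquad G\delta_0=\frac{10^{-4}}q .$$
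So each kick multiplies $|\eta|$ by $1-1/G$ on approach, and by $1+1/G$ on departure.

Summing these geometric series gives two estimates. On an approaching run, $\xi$ decreases to a limit $\xi_\infty$, with
$$(G-1)|\eta|\le\xi-\xi_\infty\le2G|\eta| .$$
A run that departs from $\eta=\delta\le\delta_0$ takes more than $N$ steps to reach $100\delta$, and meanwhile increases $\xi$ by at most $200G\delta$.

*Reflections.* We stop an approaching run either when first $|\eta|\le\delta_0$ or when first $|\eta|\le10^{-4}\delta_0$. Let $(\xi_0,-\delta)$ be the stopping point. The intervals $\xi_\infty+[G\delta/4,400G\delta]$ for these two choices are disjoint, and both lie within $0.04/q$ of $\xi_\infty$. We choose one that contains no multiple of $1/(2q)$.

Continue the orbit by the flow of $\eta^2/2+W$, with the *wall*
$$W=\delta^2\,\chi(\eta/\delta)\,U\!\Big(\frac{\xi-\xi_0}{N\delta}\Big)$$
repeated with period $1/q$ in $\xi$. Here $U\ge0$ is smooth and supported in $[-2,0]$, with maximum $1$ and $U'\ne0$ where $0<U<1$. The smooth cutoff $\chi$ equals $1$ on $[-2,2]$, is supported in $[-20,20]$, and has $|\chi''|\le1/2$.

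The orbit has energy $\delta^2/2$, so it is reflected. After $O(N)$ steps it returns to $\xi\ge\xi_0$ with $\eta=\delta$, and the next run begins. For as long as $|\eta|\le100\delta$, before and after the reflection, $\xi$ stays in
$$\Xi=\xi_\infty+[G\delta/2,\,300G\delta],\qquad\text{where}\quad \operatorname{dist}\big(\Xi,\tfrac1{2q}\mathbb Z\big)\ge G\delta/4. \tag{9}$$

Start the first run at $\xi=1/(4q)$, $\eta=\delta_0$, above a resonance in $[a-3|I|,a-2|I|]$. End the orbit when $y\ge b+|I|$.

*Pauses.* The pauses keep the orbit away from its mirror image. In each run, before choosing its stopping time, we place them so that
$$\|2x(t)\|\ge\kappa mN/100\qquad\text{for all }t\in\tfrac12\mathbb Z\text{ in the run}. \tag{10}$$
During the first $N$ steps this is automatic, by (9) or by the choice of the starting point.

Let $t$ be the first time at which (10) fails. Insert a pause at time $t_*=\lfloor t-N/10\rfloor$. The new position at time $t$ is $x(t-m)+my_{t_*}$, so $2x(t)$ decreases by between $0.15\,\kappa mN$ and $0.25\,\kappa mN$. Now (10) holds at $t$, and still $\|2x(t)\|=O(\varepsilon d)$.

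For every other half-integer $s$ with $|s-t|\le N/2$, (8) gives
$$\|2x(s)\|\ge\|2(s-t)y\|-O(\varepsilon d)\ge d/2 .$$
So (10) holds up to time $t+N/2$, and the next pause, if one is needed, begins after $t+N/4$. Repeating the procedure gives (10) on the whole run.

*Boxes.* Fix a small absolute constant $\theta<1$. Around each kicked point $z_n$, place the box of half-width $\theta\kappa m^2$ and half-height $\kappa m$, where $\kappa=\kappa(y_n)$. Let $R(x,y)=(-x,y)$. We claim that these boxes and their images under $R$ are pairwise disjoint, and that no orbit point lies in any of them except its own.

It suffices to show that, whenever $|y_{n'}-y_n|\le3\kappa m$,
$$\|x_n+x_{n'}\|>3\kappa m^2,\qquad\text{and}\qquad \|x_n-x_{n'}\|>3\kappa m^2\ \text{ if }n'\ne n. \tag{11}$$
Note that $\kappa m^2\le\varepsilon d$. No resonance lies between $y_n$ and $y_{n'}$, so $z_{n'}$ belongs to the same run or to an adjacent reflection.

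In the first case $|n-n'|\le5m$, and (8) gives $\|x_n-x_{n'}\|\ge d/2$ for $n'\ne n$. With $t=(n+n')/2$ we have $|x_n+x_{n'}-2x(t)|\le8\kappa m^2$, whereas (10) gives $\|2x(t)\|\ge19\kappa m^2$.

In the second case both values of $\xi$ lie in $\Xi$, and $|\eta|\le2\delta$. By (9), $\|x_n+x_{n'}\|\ge G\delta/2\ge d$. Between the two times, $\xi$ moves monotonically with speed at least $|\eta_n|/2$, over a distance at most $0.03/q$. Hence $\|x_n-x_{n'}\|\ge q|\eta_n|/2=d/2$ if $q$ divides $n-n'$, and $\|x_n-x_{n'}\|\ge1/(2q)\ge d/2$ otherwise. This proves (11).

*The map.* Rescale each box to the square $[-1,1]^2$, with coordinates $(\alpha,\beta)$. Let $\psi$ be a smooth cutoff, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. On the box, let $K$ be the time-$1/m$ map of the Hamiltonian $-\alpha\psi(\alpha)\psi(\beta)$. It lifts the center by exactly $\kappa$. Define $K$ on the mirror boxes by $RKR=K^{-1}$, and as the identity elsewhere. Then
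$$DK=\begin{pmatrix}1+O(m^{-1})&O(\theta)\\ O(\theta^{-1}m^{-2})&1+O(m^{-1})\end{pmatrix}.$$

Let $H$ be $y^2/2$ plus all the walls and their mirror images under $\xi\mapsto-\xi$, and let $M_0$ be its time-one map. The walls have disjoint supports, by (9) and the spacing of the resonances. Hence
$$\tfrac12\le H_{yy}\le\tfrac32,\qquad H_{xy}=O(N^{-1}),\qquad H_{xx}=O(N^{-2}).$$
For $\theta$ small and $N$ large, the exact area-preserving map $M=M_0K$ therefore satisfies (7).

By (9) the runs miss the interiors of all walls, and by (11) each point receives only its intended kick. So the designed sequence is an orbit of $M$. Over $n=\lceil4/|I|\rceil$ steps its height changes by $O(N^{-2})$, so it satisfies (1). Since $RM_0R=M_0^{-1}$, the points $RKz_{-n}$ also form an orbit. Its angles are $-x_{-n}$, so it falls through $I$.

It remains to bound the length. The runs stay at distance at least $10^{-5}\delta_0$ from all resonances. At every height, $d(y)=q|y-p/q|$ for a resonance with $|y-p/q|\le1/(qN)$. The number of kicks is thus at most
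$$2\int\frac{dy}{\kappa(y)}\le C_1N^2\sum_{p/q}\frac1q\log\frac{C_1N}{q},$$
where the integral is over the heights covered by runs, $C_1$ is absolute, and the sum is over the resonances in an interval of length $8|I|$.

At most $32Q^2|I|+1$ of these resonances have $Q\le q<2Q$. Summing over dyadic $Q\le N$ bounds the number of kicks by
$$O\big(N^2(N|I|+\log N)\big)=O(|I|N^3).$$
The pauses, and the $O(|I|N^2)$ reflections of $O(N)$ steps each, contribute at most the same order. This proves Theorem 3. ∎

In conclusion, two finite orbit segments give a lower bound on the entropy and on the largest FTLE of a twist map, using only their rotation numbers, and the order of the bound is optimal. The bound concerns an invariant set forced by the segments. It makes no claim about the area of that set or about the exponents of the segments themselves. Some hypothesis such as twist is necessary, because any two disjoint finite sequences of distinct points are orbit segments of a map conjugate to a rigid rotation. In particular, the theorems do not cover the non-twist examples of [1].
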